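\documentclass[final,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption~A-\kern-0pt}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\He}{{\mathsf H}}
\newcommand{\Tr}{{\mathsf T}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\wH}{\widehat{\bf H}}
\newcommand{\wh}{\widehat{\bf h}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bV}{{\bf V}}
\newcommand{\cD}{\mathcal{D}}
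\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\title{Linear Precoding Based on Polynomial Expansion: Optimal Rates at Every Order and the Sharp Price of Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Truncated polynomial expansion (TPE) precoding replaces the matrix inverse of regularized zero-forcing (RZF) by a polynomial with $J$ terms. For a large downlink with transmit correlation and imperfect channel knowledge, M\"uller, Kammoun, Bj\"ornson and Debbah found the optimal coefficients at each fixed $J$. We determine how the optimum depends on $J$. Let $\rho\geq1$ be the signal-to-noise ratio. For any fixed load and any fixed nonzero estimation error, the largest per-user rate loss caused by truncation, over all channel covariances of norm at most one, equals $\min(1,\rho/J^2)$ up to constant factors. A loss of $\eps$ bits therefore requires, in the worst case, an order proportional to $\sqrt{\rho/\eps}$, whereas the loss decays geometrically under perfect channel knowledge.

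We also prove that the deterministic equivalent of the optimal rate is valid uniformly over all orders, even when $J$ grows with the system and the coefficients are chosen anew for each channel realization. The limit for large $J$ is explicit, and it strictly exceeds optimally regularized RZF whenever the estimate is imperfect and the covariance has two distinct nonzero eigenvalues. No regularity of the covariance spectrum is assumed.
\end{abstract}

\section{Introduction}

A base station (BS) with $M$ antennas can serve $K$ single-antenna user terminals (UTs) simultaneously, and linear precoding separates them well when the array is large \cite{Marzetta}. The standard choice, \emph{regularized zero-forcing (RZF)} \cite{Peel,Wagner}, needs a new matrix inverse whenever the channel changes. \emph{Truncated polynomial expansion (TPE)} precoding uses a matrix polynomial with $J$ terms instead, at a cost of $2J-1$ matrix-vector products per transmitted vector. The main design question is how large $J$ has to be.

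M\"uller~\emph{et al.} \cite{MKBD} studied TPE precoding with a common transmit covariance matrix and imperfect channel state information (CSI). For each fixed $J$, their main theorem expresses the best coefficients and the resulting signal-to-interference-and-noise ratio (SINR) through the top eigenpair of a $J\times J$ matrix. It does not say how the eigenvalue depends on $J$ or what it tends to, and it does not apply when $J$ grows with the system. Their simulations suggest that $J$ must increase with the signal-to-noise ratio (SNR), and that RZF is an upper bound on what TPE can achieve.

Polynomial filters originate in multi-user detection \cite{Moshavi}. Honig and Xiao \cite{Honig} obtained a continued fraction for the SINR at order $J$. Loubaton and Hachem \cite{Loubaton} connected it with orthogonal polynomials and proved exponential convergence in $J$; we use this connection too. In those works the target filter is a single resolvent. Large-system designs of TPE precoders at a fixed order are also available for isotropic channels \cite{Zarei}, for multi-cell systems \cite{Kammoun}, and with user-specific coefficients \cite{Sifaou,Benzin}.

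With correlation and imperfect CSI, the target turns out not to be a resolvent. It involves the shrinkage function of Ledoit and P\'ech\'e \cite{LP}, which can be singular inside the spectrum. Polynomial approximation of such filters has recently been studied in statistics. Bodnar~\emph{et al.} \cite{Bodnar} prove convergence for orders that grow more slowly than the logarithm of the dimension. Lu~\emph{et al.} \cite{Lu} obtain geometric rates for analytic filters, and convergence without a rate for continuous ones. We know of no earlier sharp rate that holds over all covariance spectra.

Our main result is such a rate: the worst-case loss at order $J$ is of exact order $\min(1,\rho/J^2)$, jointly in $J$ and in the SNR $\rho$ (Theorem~\ref{th:order}). It rests on an explicit form of the optimum of \cite{MKBD} (Theorem~\ref{th:spectral}). We then remove the restriction to fixed $J$ and to statistical coefficients (Theorem~\ref{th:uniform}). Finally, we determine exactly when RZF is an upper bound, and show that it can be beaten already at $J=2$ (Theorem~\ref{th:rzf}).

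\subsection{Notation}

Vectors and matrices are set in boldface. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_2$ for the spectral norm, $\C^+$ for the upper half-plane, and $|E|$ for the Lebesgue measure of $E\subset\R$. The Stieltjes transform of a measure is the integral of $(x-z)^{-1}$ against it. The relation $A\lesssim B$ means $A\leq CB$ for a constant $C$, and $A\asymp B$ means that both $A\lesssim B$ and $B\lesssim A$. Constants are absolute unless a dependence is stated.

\section{System Model}

We use the single-cell model of \cite{MKBD}.

\subsection{Transmission Model}

The BS sends $\bG{\bf s}$, where ${\bf s}\sim\mathcal{CN}({\bf 0},{\bf I}_K)$ and $\bG=[{\bf g}_1\,\ldots\,{\bf g}_K]$ satisfies $\|\bG\|^2=P$. UT $k$ has channel ${\bf h}_k\in\C^M$ and noise variance $\sigma^2$. We put $\rho=P/\sigma^2$. The SINRs and the average rate are
\[
{\rm SINR}_k=\frac{|{\bf h}_k^\He{\bf g}_k|^2}{\sum_{n\neq k}|{\bf h}_k^\He{\bf g}_n|^2+\sigma^2},
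\qquad R=\frac1K\sum_{k=1}^K\log_2(1+{\rm SINR}_k).
\]

\begin{assumption}\label{as:channel}
The channels are independent $\mathcal{CN}({\bf 0},\bPhi)$ vectors, with $0<\|\bPhi\|_2\leq1$.
\end{assumption}
Any bound on $\|\bPhi\|_2$ can be reduced to $1$ by rescaling $\rho$. The matrix $\bPhi$ may be singular.

\begin{assumption}\label{as:regime}
$M,K\to\infty$, with $c=M/K$ bounded away from $0$ and $\infty$.
\end{assumption}

\subsection{Model of Imperfect Channel Information at Transmitter}

\begin{assumption}\label{as:csi}
The BS knows $\wH=[\wh_1\,\ldots\,\wh_K]$, where $\wh_k=\sqrt{1-\tau^2}\,{\bf h}_k+\tau{\bf n}_k$ and $\tau\in[0,1)$. The errors ${\bf n}_k\sim\mathcal{CN}({\bf 0},\bPhi)$ are independent of each other and of the channels.
\end{assumption}
Equivalently, ${\bf H}=[{\bf h}_1\,\ldots\,{\bf h}_K]=\sqrt{1-\tau^2}\,\wH+\tau{\bf E}$, where ${\bf E}$ is an independent copy of $\wH$. We set
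\[
\xi=\frac1{(1-\tau^2)\rho},\qquad \eta=\frac{\tau^2}{1-\tau^2},\qquad s_*=1+\sqrt c .
\]

\section{Linear Precoding}

\subsection{Review on TPE Precoding}

Let $\bS=\wH\wH^\He/K$, and let ${\bf P}=\diag(p_1,\ldots,p_K)$ contain positive power weights. A \emph{spectral precoder} has the form
\begin{equation}\label{eq:precoder}
\bG=f(\bS)\,\frac{\wH}{\sqrt K}\,{\bf P}^{\frac12}
\end{equation}
for a scalar function $f$. RZF corresponds to $f(x)\propto1/(x+\alpha)$ with $\alpha>0$. TPE of order $J$ corresponds to $f(x)=\sum_{\ell<J}w_\ell x^\ell$. By interpolation, every spectral precoder is a TPE precoder of order $\min(M,K)$ with channel-dependent coefficients.

\begin{assumption}\label{as:power}
The normalized weights $\bar p_k=Kp_k/\tr({\bf P})$ are uniformly bounded.
\end{assumption}

\begin{theorem}[Adapted from \cite{MKBD}]\label{th:old}
Fix $J$. There are deterministic $J\times J$ matrices $\widetilde{\bf A},\widetilde{\bf B},\widetilde{\bf C}$, recalled in Appendix~\ref{app:spectral}, such that the power-normalized TPE precoder with coefficients ${\bf w}$ has the asymptotic SINR
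\[
\bar p_k\,\frac{{\bf w}^\Tr\widetilde{\bf A}{\bf w}}{{\bf w}^\Tr(\widetilde{\bf B}+\rho^{-1}\widetilde{\bf C}){\bf w}} .
\]
Its maximum is $\bar p_k\lambda_{\max}$, where $\lambda_{\max}$ is the largest eigenvalue of $(\widetilde{\bf B}+\rho^{-1}\widetilde{\bf C})^{-\frac12}\widetilde{\bf A}(\widetilde{\bf B}+\rho^{-1}\widetilde{\bf C})^{-\frac12}$.
\end{theorem}

\subsection{Review on the Limiting Spectrum}

A \emph{profile} is a positive measure $\nu$ on $[0,1]$, of mass $c$, that is not concentrated at $0$. The profile $\nu_K$ of a finite system puts mass $1/K$ at each eigenvalue of $\bPhi$. Define
\begin{equation}\label{eq:Z}
Z(\omega)=\omega+\omega\int\frac{t\,d\nu(t)}{\omega-t}=\omega+\int t\,d\nu(t)+\int\frac{t^2\,d\nu(t)}{\omega-t},
\end{equation}
\[
A_1(\omega)=\int\frac{t\,d\nu(t)}{|\omega-t|^2},\qquad
A_2(\omega)=\int\frac{t^2\,d\nu(t)}{|\omega-t|^2},\qquad
A_4(\omega)=\int\frac{t^2\,d\nu(t)}{|\omega-t|^4},
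\]
and $\Omega=\{\omega\in\C^+:A_2(\omega)<1\}$. The second form in \eqref{eq:Z} is, up to a shift, the map that governs free convolution with a semicircular law. Biane's results therefore apply.

\begin{lemma}[Adapted from \cite{Biane,SB}]\label{lem:biane}
The function $Z$ maps $\Omega$ conformally onto $\C^+$ and is a homeomorphism between their closures. The boundary of $\Omega$ is the graph of the continuous function $u\mapsto\inf\{v\geq0:A_2(u+iv)\leq1\}$. Let $\omega(z)=u(z)+iv(z)$ be the inverse map. Then:
\begin{enumerate}
\item $\omega(z)-z+\int t\,d\nu$ is the Stieltjes transform of the measure $v(x)\,dx/\pi$ on $\R$;
\item $m=-1/\omega$ is the Stieltjes transform of a probability measure $\mu$ on $[0,\infty)$, which is the limiting eigenvalue distribution of $\wH^\He\wH/K$ when $\nu_K\to\nu$.
\end{enumerate}
\end{lemma}

We extend $\omega=-1/m$ to $\C\setminus[0,\infty)$. For $x>0$, the Ledoit--P\'ech\'e function \cite{LP} is $\phi(x)=|\omega(x)|^2/x$. It describes the mean of ${\bf u}^\He\bPhi{\bf u}$ over the eigenvectors ${\bf u}$ of $\bS$ with eigenvalue near $x$. On $(0,\infty)$ the measure $\mu$ has density $v/(\pi|\omega|^2)$, so that
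\begin{equation}\label{eq:density}
x\phi(x)\,d\mu(x)=v(x)\,dx/\pi .
\end{equation}

\section{Analysis and Optimization of TPE Precoding at Every Order}

\subsection{The Optimum in Explicit Form}

Define
\[
W(x)=x+\xi+\eta\phi(x),\qquad
e(f)=\int\big[(1-xf)^2+x(\xi+\eta\phi)f^2\big]\,d\mu,\qquad
\gamma(f)=\frac{(\int xf\,d\mu)^2}{\int xWf^2\,d\mu-(\int xf\,d\mu)^2}.
\]
The three terms of $W$ account for multi-user interference, noise, and leakage through the estimation error. Let $e_J$ be the minimum of $e(f)$ over real polynomials of degree less than $J$, and put
\[
e_\infty=1-\int_{(0,\infty)}\frac{x}{W(x)}\,d\mu(x),\qquad \gamma_J=\frac1{e_J}-1\quad(1\leq J\leq\infty).
\]

\begin{theorem}\label{th:spectral}
For the profile $\nu_K$, the asymptotic SINR in Theorem~\ref{th:old} equals $\bar p_k\gamma(f)$, and $\lambda_{\max}=\gamma_J$. For every profile,
\begin{equation}\label{eq:pyth}
e(f)=e_\infty+\int xW\,(f-1/W)^2\,d\mu .
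\end{equation}
Hence the optimal polynomial is the orthogonal projection of $1/W$ in $L^2(xW\,d\mu)$, and $\gamma_J$ increases to $\gamma_\infty$. Moreover, $\gamma_\infty\leq s_*^2/\max(\xi,\eta)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:spectral}.
\end{IEEEproof}

\subsection{The Price of Truncation}

Under uniform power allocation, the per-user rate lost by stopping at order $J$ is
\[
\Delta_J=\log_2\frac{1+\gamma_\infty}{1+\gamma_J}=\log_2\frac{e_J}{e_\infty}.
\]

\begin{theorem}\label{th:order}
\begin{enumerate}
\item There is an absolute constant $C$ such that, for every profile and all $\tau\in[0,1)$, $\rho>0$ and $J\geq1$,
\begin{equation}\label{eq:upper}
e_J-e_\infty\leq C(1+c)^2\,\frac{(1-\tau^2)\rho}{J^2}.
\end{equation}
\item Let $c>0$ and $\tau\in(0,1)$. There is $c_0=c_0(c,\tau)>0$ such that, for every $\rho\geq1$, some profile of mass $c$ satisfies
\begin{equation}\label{eq:lower}
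e_J-e_\infty\geq c_0\min(1,\rho/J^2)\qquad\text{for all }J\geq1 .
\end{equation}
\end{enumerate}
Consequently, for $\tau\in(0,1)$, $\rho\geq1$ and $J\geq1$, with constants that depend only on $c$ and $\tau$,
\begin{equation}\label{eq:law}
\sup_\nu\Delta_J\asymp\min\Big(1,\frac{\rho}{J^2}\Big).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Part 1 is proved in Appendix~\ref{app:upper} and part 2 in Appendix~\ref{app:lower}. Theorem~\ref{th:spectral} gives $\eta/(s_*^2+\eta)\leq e_\infty\leq e_J\leq1$, so $\Delta_J\asymp e_J-e_\infty$.
\end{IEEEproof}

For small $\eps$, the smallest order that keeps the loss below $\eps$ for every covariance is thus $\asymp\sqrt{\rho/\eps}$. The exponent $2$ comes from cusps, which are points where two bands of $\mu$ touch. At a cusp, $\phi$ has a cube-root singularity. A single cusp gives \eqref{eq:lower}. The difficulty in \eqref{eq:upper} is that a general profile can have arbitrarily many cusps and near-cusps, at all scales.

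\begin{remark}[Perfect CSI]
If $\tau=0$, then $\phi$ drops out and the classical Chebyshev argument gives geometric convergence. Define a polynomial $q$ of degree $J$ by requiring that $\sqrt x\,q(x)$ be a multiple of the Chebyshev polynomial $T_{2J+1}(\sqrt x/s_*)$ and that $q(-\xi)=1$. Put $a=(2J+1)\operatorname{arsinh}(\sqrt\xi/s_*)$. Then $xq^2\leq\xi/\sinh^2a$ on $[0,s_*^2]$, which contains the support of $\mu$. Taking $f=(1-q)/(x+\xi)$ in \eqref{eq:pyth} yields $\Delta_J\leq2\log_2\coth a$. By \eqref{eq:lower}, no geometric bound holds for all profiles once $\tau>0$.
\end{remark}

\subsection{Validity at Every Order}

Let $R_J^\star$ be the supremum of the rate $R$ over all TPE precoders of order $J$ that meet the power constraint. The coefficients may be complex and may depend on both $\wH$ and ${\bf H}$. Let $R_\infty^\star$ be the corresponding supremum over all spectral precoders.

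\begin{theorem}\label{th:uniform}
Let Assumptions A-\ref{as:channel}--A-\ref{as:power} hold, fix $\rho$ and $\tau$, and compute $\gamma_J$ from $\nu_K$. Then
\[
\sup_{1\leq J\leq\infty}\bigg|R_J^\star-\frac1K\sum_{k=1}^K\log_2(1+\bar p_k\gamma_J)\bigg|\xrightarrow[M,K\to\infty]{\rm a.s.}0 .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:uniform}.
\end{IEEEproof}

Adapting the coefficients to each realization therefore brings no asymptotic gain, at any order. In particular, the statistical coefficients of \cite{MKBD} at order $J$ come within $\Delta_J+o(1)$ of the best spectral precoder under uniform power.

The law \eqref{eq:law} also transfers to the actual rates. If $\nu_K\to\nu$, then $\gamma_J(\nu_K)\to\gamma_J(\nu)$ for each finite $J$ by Lemma~\ref{lem:basic}, and then for $J=\infty$ by \eqref{eq:upper}. Hence $R_\infty^\star-R_J^\star\to\Delta_J(\nu)$ almost surely under uniform power.

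\subsection{Comparison with RZF Precoding}

Let $\gamma_{\rm RZF}=\sup_{\alpha>0}\gamma\big(1/(x+\alpha)\big)$ be the asymptotic SINR of RZF with the best regularization.

\begin{theorem}\label{th:rzf}
\begin{enumerate}
\item For the profile of any matrix $\bPhi$, we have $\gamma_\infty=\gamma_{\rm RZF}$ if and only if $\tau=0$ or all nonzero eigenvalues of $\bPhi$ are equal. In every other case, $\gamma_J>\gamma_{\rm RZF}$ for all sufficiently large $J$.
\item For all $\tau\in(0,1)$ and $\eps>0$, there are $c$, $\rho$, and a profile consisting of two positive eigenvalues such that
\[
\log_2(1+\gamma_2)\geq\log_2(1+\gamma_{\rm RZF})+\log_2\frac1{1-\tau^2}-\eps .
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:rzf}.
\end{IEEEproof}

The gain arises because a polynomial can attenuate strong eigendirections, in which the estimation error is also strong. The response $x/(x+\alpha)$ of RZF is increasing and cannot do this. Part 1 concerns profiles with finitely many atoms; for limiting profiles of inverse Wishart type, $\phi$ is known to be affine \cite{BBP}.

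\section{Conclusion}

We have determined the optimal rate of TPE precoding at every order, its limit, and the worst-case speed at which the limit is approached. Imperfect CSI changes this speed from geometric to $\rho/J^2$, and together with transmit correlation it moves the limit above RZF.

The constants in \eqref{eq:law} are not claimed to be sharp in $c$ or $\tau$. Theorem~\ref{th:uniform} concerns the average rate and gives no speed of convergence in $K$. All results are about the class \eqref{eq:precoder}, which does not use the eigenvectors of $\bPhi$.

\appendices

\section{Useful Lemmas}

\begin{lemma}\label{lem:basic}
Let $\omega=u+iv\in\Omega$ and $Z(\omega)=z=x+iy$. Then
\begin{equation}\label{eq:ids}
y=v(1-A_2),\qquad x=|\omega|^2A_1+\frac{uy}{v},\qquad \Re Z'=\frac yv+2v^2A_4,\qquad v|Z''|\leq3|Z'| ,
\end{equation}
and $|z|\leq s_*|\omega|$. At real $x$ with $v(x)>0$, we have $\phi=A_2/A_1\leq1$ and $x\leq s_*^2\phi$. The moments of $\mu$ and of $x\phi\,d\mu$ are universal polynomials in the numbers $\int t^k\,d\nu$, $k\geq1$.
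\end{lemma}
\begin{IEEEproof}
The first two identities are the imaginary parts of $z$ and $z/\omega$ in \eqref{eq:Z}. Put $g=1/(\omega-t)$, so that $\bar g-g=2iv|g|^2$. Since $Z'=1-\int t^2g^2\,d\nu$,
\[
Z'-(1-A_2)=2iv\int t^2g|g|^2\,d\nu .
\]
Its real part gives the third identity. The right side differs from $ivZ''=2iv\int t^2g^3\,d\nu$ by at most $4v^2A_4$. Hence $v|Z''|\leq|Z'|+2\Re Z'$.

Cauchy--Schwarz gives $|z/\omega-1|\leq\sqrt{cA_2}\leq\sqrt c$. On the boundary, $v>0$ forces $A_2=1$ and $x=|\omega|^2A_1$, and $A_2\leq A_1$ because $t\leq1$. The claims on $\phi$ follow. The last claim follows from Lemma~\ref{lem:biane} by inverting the Laurent series of $Z$ at infinity.
\end{IEEEproof}

The next lemma limits the set on which $Z'$ is small, and hence the total strength of all cusps. Its proof is in the spirit of Boole's identity for level sets of Cauchy transforms. Call $L>0$ \emph{admissible} if $A_2(-L)\leq1$. For an absolute constant $N\geq4$, chosen in the proof, put
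\[
\kappa_L=Z'(-NL)=1-A_2(-NL)\in(0,1],\qquad r_L=L/\sqrt{\kappa_L}.
\]

\begin{lemma}[Sublevel sets]\label{lem:sublevel}
Let $L$ be admissible and $V,\eps>0$. Then the set
\[
E=\{u\in\R:\ |u+iV|\leq2L,\ \ |Z'(u+iV)|\leq\eps,\ \ V^2A_4(u+iV)\leq\eps\}
\]
satisfies $|E|\lesssim r_L\sqrt\eps$.
\end{lemma}
\begin{IEEEproof}
By real analyticity, $E$ is a finite union of intervals and points. We discard the points and assume $|E|>0$. Put $p=-NL$ and $Y_0=|E|/(NL)\leq4/N$, and define
\[
Y(\zeta)=\int_E\frac{du}{u+iV-\zeta}+\frac{Y_0L}{p-\zeta},\qquad \Theta(\zeta)=Y(\zeta)-\sin Y(\zeta).
\]
The function $\Theta$ is analytic off the cut $E+iV$ and the point $p$, and it is $\mathcal O(|\zeta|^{-3})$ at infinity. Let $\mathcal C$ consist of positively oriented contours around the cut and the circle $|\zeta-p|=L$. Then $\oint_{\mathcal C}\Theta\,d\zeta=0$, and $\Theta'(t)=-\frac1{2\pi i}\oint_{\mathcal C}\Theta(\zeta)(\zeta-t)^{-2}d\zeta$ for $t\geq0$. Therefore
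\begin{equation}\label{eq:contour}
\int t^2\Theta'(t)\,d\nu(t)=\frac1{2\pi i}\oint_{\mathcal C}\Theta(\zeta)Z'(\zeta)\,d\zeta .
\end{equation}

\emph{The cut.} Near the cut, $\Im Y$ is bounded and $Y$ has only logarithmic singularities. The two boundary values of $Y$ are $X\pm i\pi$ with $|\Im X|\leq1$. The jump of $\Theta$ is $2\pi i-2i\sinh(\pi)\cos X$, which is bounded. So the cut contributes $\mathcal O(\eps|E|)$.

\emph{The circle.} Admissibility gives
\[
\kappa_L\geq A_2(-L)-A_2(-NL)\geq2(N-1)L\int\frac{t^2\,d\nu}{(NL+t)^3}.
\]
Thus $|Z''|\lesssim\kappa_L/(NL)$ inside the circle, and $Z'=\kappa_L(1+\mathcal O(1/N))$ on it. At $\zeta=p+Le^{i\theta}$ we have $Y=Y_0(1-e^{-i\theta}+\mathcal O(1/N))$, and so $\Theta=\frac16Y_0^3\big((1-e^{-i\theta})^3+\mathcal O(1/N)\big)$. The circle therefore contributes $Y_0^3\kappa_LL\,(-\frac12+\mathcal O(1/N))$. We fix $N$ so large that the real part of this is at most $-Y_0^3\kappa_LL/4$.

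\emph{The left side.} For $t\geq0$, put
\[
P_0=\int_E\frac{du}{|u+iV-t|^2},\qquad P_1=P_0+\frac{Y_0L}{(p-t)^2},\qquad B=V^2\int_E\frac{du}{|u+iV-t|^4}.
\]
Then $\Im Y(t)=-VP_0\in[-\pi,0]$. Also $Y'(t)=P_1-2B+iI$ with $I$ real, and $|I|\leq2\sqrt{P_0B}$ by Cauchy--Schwarz. Write $\sin(Y(t)/2)=s_1+is_2$, where $|s_1|\lesssim1$ and $|s_2|\lesssim VP_0\lesssim1$. Since $\Theta'=2\sin^2(Y/2)\,Y'$,
\[
\tfrac12\Re\Theta'(t)\geq s_1^2P_1-s_2^2P_1-2s_1^2B-4|s_1s_2|\sqrt{P_1B}\geq-s_2^2P_1-(2s_1^2+4s_2^2)B .
\]
Splitting the integral $P_0$ at $|u-t|=a$ gives $P_0\leq2/a+\sqrt{2aB}/V$. The choice $a=(V^2/B)^{1/3}$ yields $V^2P_0^3\lesssim B$. Moreover, $V^2P_0^2\leq|E|B$ and $|E|Y_0L/(p-t)^2\lesssim1$. Hence $s_2^2P_1\lesssim B$, and $\Re\Theta'(t)\geq-CB$. Finally,
\[
\int t^2B\,d\nu=\int_EV^2A_4(u+iV)\,du\leq\eps|E| .
\]
Taking real parts in \eqref{eq:contour} now gives $Y_0^3\kappa_LL\lesssim\eps|E|$. This is $|E|^2\lesssim\eps r_L^2$.
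\end{IEEEproof}

\begin{lemma}\label{lem:scale}
If $L$ is admissible, then so is $2L$, and $r_{2L}^2\geq\frac43r_L^2$. If $\omega=u+iv\in\Omega$ and $L/2<|\omega|\leq L$, then $L$ is admissible, and
\[
r_L\lesssim\sqrt{1+c}\,/A_1(\omega),\qquad |Z'(\omega)|\gtrsim v^2/r_L^2 .
\]
\end{lemma}
\begin{IEEEproof}
The function $a\mapsto1-A_2(-a)$ is increasing and concave, and it is nonnegative at $L$. So $\kappa_{2L}\leq\frac{2N-1}{N-1}\kappa_L\leq3\kappa_L$, which proves the first claim.

Next, $|\omega-t|\leq L+t$. This shows that $L$ is admissible, and that
\[
\kappa_L\geq A_2(\omega)-A_2(-NL)\geq\frac12\int\frac{t^2}{|\omega-t|^2}\,\frac{L}{L+t}\,d\nu .
\]
The range $t\geq L/4$ therefore contributes $\mathcal O(\kappa_L/L)$ to $A_1$. For $t<L/4$ we have $|\omega-t|\geq L/4$, and Cauchy--Schwarz bounds the contribution by $\mathcal O(\sqrt{c\kappa_L}/L)$. Since $\kappa_L\leq1$, we obtain $A_1\lesssim\sqrt{1+c}/r_L$.

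Finally, put $\eps=|Z'(\omega)|$ and let $|u'-u|\leq v/2$. By \eqref{eq:ids}, $v^2A_4(u'+iv)\leq16v^2A_4(\omega)\leq8\eps$. Taylor's formula, with $v|Z''(\omega)|\leq3\eps$ and $|Z'''|\leq6A_4$, gives $|Z'(u'+iv)|\lesssim\eps$. These $u'$ form an interval of length $v$, so Lemma~\ref{lem:sublevel} gives $v\lesssim r_L\sqrt\eps$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:spectral}}\label{app:spectral}

We recall the definitions from \cite{MKBD}. For $\theta_j>0$, $j=1,2$, let $\delta_j$ be the unique positive solution of $\delta_j=\frac1K\tr(\bPhi{\bf T}_j)$, where ${\bf T}_j=({\bf I}+\theta_j\bPhi/(1+\theta_j\delta_j))^{-1}$. Put
\[
\Pi=(1+\theta_1\delta_1)(1+\theta_2\delta_2),\qquad n=\tfrac1K\tr(\bPhi{\bf T}_1\bPhi{\bf T}_2),\qquad \beta=\frac n{\Pi-\theta_1\theta_2n}.
\]
The $(\ell,\ell')$ entries of $\widetilde{\bf A},\widetilde{\bf B},\widetilde{\bf C}$ are the coefficients of $(-\theta_1)^\ell(-\theta_2)^{\ell'}$ in, respectively,
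\[
(1-\tau^2)\frac{\delta_1\delta_2}\Pi,\qquad \Big(\tau^2+\frac{1-\tau^2}\Pi\Big)\beta,\qquad
\bar c=\frac{\frac1K\tr(\bPhi{\bf T}_1{\bf T}_2)}\Pi(1+\theta_1\theta_2\beta).
\]

Let $z_j=-1/\theta_j$, $\omega_j=\omega(z_j)$ and $m_j=m(z_j)$. By \eqref{eq:Z} and uniqueness, $\delta_j=z_j-\omega_j$. Hence $1+\theta_j\delta_j=\omega_j/z_j$ and ${\bf T}_j=\omega_j(\omega_j{\bf I}-\bPhi)^{-1}$. Divided differences of $Z(\omega)$ and $Z(\omega)/\omega$ give
\[
n=\omega_1\omega_2\Big(1-\frac{z_1-z_2}{\omega_1-\omega_2}\Big),\qquad
\tfrac1K\tr(\bPhi{\bf T}_1{\bf T}_2)=\omega_1\omega_2\frac{z_1m_1-z_2m_2}{\omega_1-\omega_2}.
\]
With $g_j(x)=1/(1+\theta_jx)$, Lemma~\ref{lem:biane} and \eqref{eq:density} then yield
\begin{align*}
\frac{\delta_j}{1+\theta_j\delta_j}&=-z_j(1+z_jm_j)=\int xg_j\,d\mu,\\
\beta&=z_1z_2\Big(\frac{\omega_1-\omega_2}{z_1-z_2}-1\Big)=\int x\phi\,g_1g_2\,d\mu,\\
\frac\beta\Pi&=z_1^2z_2^2\Big(\frac{m_1-m_2}{z_1-z_2}-m_1m_2\Big)=\int x^2g_1g_2\,d\mu-\int xg_1\,d\mu\int xg_2\,d\mu,\\
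\bar c&=z_1z_2\frac{z_1m_1-z_2m_2}{z_1-z_2}=\int xg_1g_2\,d\mu .
\end{align*}
Expanding $g_j$ in powers of $-\theta_j$ shows that the quotient in Theorem~\ref{th:old} is $\gamma(f)$. Since $\min_{b\in\R}e(bf)=1/(1+\gamma(f))$, its maximum is $\gamma_J$.

Identity \eqref{eq:pyth} follows by completing the square. Polynomials are dense in $L^2(xW\,d\mu)$ because $\mu$ has compact support. Finally, Lemma~\ref{lem:basic} gives $x/W\leq s_*^2/(s_*^2+\max(\xi,\eta))$ $\mu$-almost everywhere on $(0,\infty)$, which bounds $\gamma_\infty$.

\section{Proof of the Upper Bound in Theorem~\ref{th:order}}\label{app:upper}

We pass to singular values and extend the target function to $\C^+$. We then bound its second derivatives, and apply a Jackson-type smoothing \cite{DL}.

\subsection{Extension to the half-plane}

Let $\mu_{\rm s}$ be the symmetric law whose image under $s\mapsto s^2$ is $\mu$. For $\zeta=s+iy\in\C^+$, its Stieltjes transform is $\fm(\zeta)=\zeta m(\zeta^2)$. Define
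\[
\varpi=-\frac1\fm=\frac{\omega(\zeta^2)}\zeta\in\C^+,\qquad \cD=|\varpi|^2,\qquad
\cW=|\zeta|^2+\xi+\eta\cD,\qquad F=\frac s\cW .
\]
The function $F$ is odd in $s$, and its boundary value at $s\neq0$ is $s/W(s^2)$. Let $\Xi=W(s^2)\,d\mu_{\rm s}$ on $\R\setminus\{0\}$. By \eqref{eq:pyth}, every real odd polynomial $p(s)=sf(s^2)$ of degree at most $2J-1$ satisfies
\begin{equation}\label{eq:goal}
e_J-e_\infty\leq\int|F-p|^2\,d\Xi .
\end{equation}

For $s>0$, we write $\omega=u+iv$ and $\omega'$ for the values at $z=\zeta^2$. Put
\[
\Gamma=\frac{s^3|\omega'|^2}{v|\omega|},\qquad \cG=\frac1{y\cW}+\frac{\eta\cD\,\Gamma}{\cW^2}.
\]
We extend $\Gamma$ evenly in $s$, with $\Gamma=0$ at $s=0$. Since $\Im z=2sy$, \eqref{eq:ids} gives $|\omega'|\leq v/(2sy)$ and $|\omega''|\leq3|\omega'|^2/v$. In particular,
\begin{equation}\label{eq:Gamma}
\Gamma\leq\frac{sv}{4y^2|\omega|}\leq\frac s{4y^2}.
\end{equation}

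We claim that
\begin{equation}\label{eq:hess}
|\nabla F|\lesssim(|s|+y)\,\cG,\qquad|\nabla^2F|\lesssim\cG .
\end{equation}
Let $\Lambda=\log\varpi$. The Schwarz--Pick lemma and Cauchy's estimate give $|\Lambda'|\leq1/y$ and $|\Lambda''|\lesssim1/y^2$. Thus $|\nabla\cW|\leq2\cW/y$, which proves the first bound. Differentiating twice, and using $|\zeta|^2\leq\cW$, we obtain
\[
|\nabla^2F|\lesssim\frac1{y\cW}+\frac{\eta\cD}{\cW^2}\,|s|\big(|\Lambda''|+|\Lambda'|^2\big).
\]
For $|s|\leq y$, we have $|s|(|\Lambda''|+|\Lambda'|^2)\lesssim1/y$. For $s>y$, we use
\[
\Lambda'=\frac{2\zeta\omega'}\omega-\frac1\zeta,\qquad
\Lambda''=\frac{2\omega'}\omega+4\zeta^2\Big(\frac{\omega''}\omega-\frac{\omega'^2}{\omega^2}\Big)+\frac1{\zeta^2}.
\]
The first formula gives $|\omega'/\omega|\leq1/(y|\zeta|)$. Hence $s(|\Lambda''|+|\Lambda'|^2)\lesssim1/y+\Gamma$, and \eqref{eq:hess} follows.

Call a positive function \emph{slowly varying} if its values at $\zeta$ and $\zeta'$ are comparable whenever $|\zeta'-\zeta|\leq y/4$. The functions $\cD$, $\cW$ and $\Im\fm$ are slowly varying, by the gradient bounds and Harnack's inequality. So is $\cG$. Indeed, for $|s|\leq3y$ we have $\cG\asymp1/(y\cW)$ by \eqref{eq:Gamma}. For $s\geq2y$, the functions $\omega(\zeta^2)$ and $\omega'(\zeta^2)$ are analytic in the first quadrant and take values in half-planes, so $v$, $|\omega|$ and $|\omega'|$ are slowly varying there. Chaining along a hyperbolic geodesic gives an absolute $n_0$ with
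\begin{equation}\label{eq:growth}
\cG(s'+iy)\lesssim(1+|s'-s|/y)^{n_0}\,\cG(s+iy).
\end{equation}

\subsection{The weighted estimate}

We prove that, for every $y>0$,
\begin{equation}\label{eq:key}
\int\cG(s+iy)^2\,d\Xi(s)\lesssim\frac{1+c}{\xi y^2}.
\end{equation}

We have $d\Xi=(s^2+\xi)\,d\mu_{\rm s}+\eta\Im\varpi(s)\,ds/\pi$. The positive harmonic functions $\Im\fm$ and $\Im\varpi$ dominate the Poisson integrals of $\mu_{\rm s}$ and $\Im\varpi(s)\,ds$, up to constants. Hence, for an interval $I$ of length $y$,
\[
\Xi(I)\lesssim y\,\cW(\zeta)\Im\fm(\zeta)\qquad\text{for all }\zeta\in I\times(y,2y).
\]
By slow variation, the left side of \eqref{eq:key} is at most a constant times
\[
\frac1y\iint_{y<\Im\zeta<2y}\cG^2\,\cW\,\Im\fm\;dA(\zeta),
\]
where $dA$ is area measure. By symmetry it suffices to consider $s>0$.

Let $\mathcal R$ be the part of the strip where $sv\geq4|\omega|\Im\zeta$. Outside $\mathcal R$, \eqref{eq:Gamma} gives $\cG\lesssim1/(y\cW)$. The term $1/(y\cW)$ contributes $\mathcal O(1/(\xi y^2))$ over the whole strip, since $\cW\geq\xi$ and $\int\Im\fm\,ds=\pi$. It remains to treat the second term of $\cG$ on $\mathcal R$.

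On $\mathcal R$ we have $s\geq4\Im\zeta$ and $\Im\varpi=(vs-u\Im\zeta)/|\zeta|^2\leq2v/s$. Moreover, $|u|\Im z/v\leq s^2/2$ and $\Re z\geq\frac{15}{16}s^2$. The second identity in \eqref{eq:ids} then gives $|\omega|^2A_1\geq\frac7{16}s^2$, so that
\begin{equation}\label{eq:A1}
1/A_1(\omega)\leq3\cD .
\end{equation}
Use $\Im\fm=\Im\varpi/\cD$ and $|\omega|^2=\cD|\zeta|^2$, and change variables by $dA(\omega)=4|\zeta|^2|\omega'|^2dA(\zeta)$. The remaining contribution is at most a constant times
\begin{equation}\label{eq:main}
\frac1y\iint_{\text{image of }\mathcal R}\frac{\eta^2s}{\cW^3}\,\frac{du\,dv}{v\,|Z'(\omega)|^2}.
\end{equation}

Partition $\mathcal R$ into cells $L/2<|\omega|\leq L$, $D/2<\cD\leq D$, where $L$ and $D$ range over the integer powers of two. Fix a nonempty cell and put $b=yL/\sqrt D$. On the cell, $s\asymp b/y$ and $\Im z\asymp b$. By \eqref{eq:ids} and Lemma~\ref{lem:scale}, at height $v=V$ we have
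\[
|Z'|\gtrsim\eps_V:=\max(b/V,\;V^2/r_L^2).
\]
Since $V^2A_4\leq|Z'|$ in $\Omega$, Lemma~\ref{lem:sublevel} applies to each sublevel set of $|Z'|$ in this horizontal section. Summing over dyadic levels gives $\int|Z'|^{-2}du\lesssim r_L\eps_V^{-3/2}$. Splitting at $V^3=br_L^2$, we find
\[
\int_0^\infty r_L\,\eps_V^{-3/2}\,\frac{dV}V\lesssim\frac{r_L^2}b .
\]
The cell thus contributes $\mathcal O\big(y^{-2}\eta^2r_L^2/(\xi+\eta D)^3\big)$ to \eqref{eq:main}.

By \eqref{eq:A1} and Lemma~\ref{lem:scale}, a nonempty cell has $r_L\lesssim\sqrt{1+c}\,D$. Since $r_L^2$ grows geometrically with $L$, the sum of $r_L^2$ for a fixed $D$ is $\mathcal O((1+c)D^2)$. Finally,
\[
\sum_D\frac{\eta^2D^2}{(\xi+\eta D)^3}\lesssim\frac1\xi .
\]
This proves \eqref{eq:key}.

\subsection{Construction of the polynomial}

Let $h=s_*/J$ and $F_h(s)=2F(s+ih)-F(s+2ih)$. For $s\neq0$, Taylor's formula in the vertical direction, \eqref{eq:hess}, and continuity at the boundary give
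\[
|F(s)-F_h(s)|\lesssim\int_0^{3h}y\,\cG(s+iy)\,dy .
\]
Let $k$ be a real even Schwartz function with integral $1$ whose Fourier transform is supported in $[-1,1]$. Put $\widetilde F(\theta)=F_h(s_*\sin\theta)$. The function $\int\widetilde F(\theta-a/J)k(a)\,da$ is a trigonometric polynomial of degree at most $J$. It is odd and invariant under $\theta\mapsto\pi-\theta$. It therefore equals $p(s_*\sin\theta)$ for a real odd polynomial $p$ of degree at most $J\leq2J-1$.

By \eqref{eq:hess}, $|\widetilde F''(\theta)|\lesssim s_*^2\,\cG(s_*\sin\theta+ih)$. The first moment of $k$ vanishes, so Taylor's formula and \eqref{eq:growth} give, for $|s|\leq s_*$,
\[
|F_h(s)-p(s)|\lesssim h^2\cG(s+ih)\lesssim\int_0^{3h}y\,\cG(s+iy)\,dy .
\]
The measure $\Xi$ is supported in $[-s_*,s_*]$. Minkowski's inequality and \eqref{eq:key} yield
\[
\|F-p\|_{L^2(\Xi)}\lesssim\int_0^{3h}y\cdot\frac1y\sqrt{\frac{1+c}\xi}\,dy\lesssim\frac{s_*}J\sqrt{\frac{1+c}\xi}.
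\]
Together with \eqref{eq:goal}, this proves \eqref{eq:upper}.

\section{Proof of the Lower Bound in Theorem~\ref{th:order}}\label{app:lower}

Here constants depend only on $c$ and $\tau$. Multiplying the covariance and $\xi$ by the same factor leaves every $e_J$ unchanged. We may therefore work with a profile on $[0,T]$, where $T=16\rho$, and with $\xi=16/(1-\tau^2)$.

\subsection{A profile with one cusp}

Let $\delta=\min(c,1)/4$ and $\mathcal I=[1,2-\delta]\cup[2+\delta,T]$. On the gap $(2-\delta,2+\delta)$, the function $a(u)=\int_{\mathcal I}(u-t)^{-2}dt$ is strictly convex and tends to infinity at both ends. Let $u_0$ be its minimizer and $\lambda=1/a(u_0)$. We have $a\geq1/(4\delta)$ on the gap and $a(2)\leq2/\delta$. So $\delta/2\leq\lambda\leq4\delta\leq c$. Since $a(u)\geq1/(2\operatorname{dist}(u,\mathcal I))$, we also have $\operatorname{dist}(u_0,\mathcal I)\geq\delta/4$.

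Let $\nu$ have density $\lambda t^{-2}$ on $\mathcal I$, and put the remaining mass at $0$. On the gap, $A_2=\lambda a$. Hence $A_2(u_0)=1$, $Z'(u_0)=Z''(u_0)=0$, and $Z'''(u_0)=-6A$, where $A=A_4(u_0)\asymp1$. The point $x_0=Z(u_0)=u_0^2A_1(u_0)$ satisfies $x_0\asymp1$ and $x_0<6$.

In a disc around $u_0$ whose radius does not depend on $T$, we can write $Z(\omega)-x_0=-A\chi(\omega)^3$. Here $\chi(\omega)=(\omega-u_0)(1+\mathcal O(|\omega-u_0|))$ is univalent and real on the real axis. By continuity, $\omega(x)$ stays in the disc for $|x-x_0|\leq\delta_1$, where $\delta_1\leq x_0/2$ is a small constant. For $x\neq x_0$ it is not real, because $A_2>1$ at the real points of the punctured disc. Therefore
\begin{equation}\label{eq:cusp}
\omega(x)=u_0+\frac{\sgn(x-x_0)+i\sqrt3}2\Big(\frac{|x-x_0|}A\Big)^{1/3}+\mathcal O(|x-x_0|^{2/3}).
\end{equation}

Put $x_1=x_0-\delta_1$. Since $\eta>0$ and $0<1/W\leq1/\xi$, it follows that on all of $[x_1,T]$,
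\begin{equation}\label{eq:fstar}
1/W(x)=f_0-b_1\sgn(x-x_0)|x-x_0|^{1/3}+\mathcal O(|x-x_0|^{2/3}),\qquad b_1\asymp1 ,
\end{equation}
where $f_0=1/W(x_0)$. We also claim that
\begin{equation}\label{eq:vlow}
v(x)\gtrsim\min(1,|x-x_0|^{1/3})\qquad\text{on }[x_1,T].
\end{equation}
For $|x-x_0|\leq\delta_1$, this follows from \eqref{eq:cusp} if $\delta_1$ is small enough. For the remaining $x$, consider $u\in[u_0+\delta_2,T]$, where $\delta_2=u(x_0+\delta_1)-u_0\asymp1$. Put $\varrho=\lambda/6$. If $\operatorname{dist}(u,\mathcal I)\leq\varrho$, then $A_2(u+i\varrho)\geq\lambda/(5\varrho)>1$. Otherwise $u$ lies in the gap, where $A_2(u)-1\gtrsim1$ by uniform convexity and $A_2(u+iv)\geq A_2(u)/(1+v^2/\varrho^2)$. In both cases, the boundary of $\Omega$ above $u$ has height $\gtrsim1$. Finally, $u(x)$ is increasing, and the boundary point above $u=T$ has $x=|\omega|^2/\phi\geq T$, since now $\phi\leq T$. This proves \eqref{eq:vlow}.

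\subsection{A test function orthogonal to polynomials}

Let $f$ have degree less than $J$. By \eqref{eq:pyth} and \eqref{eq:density},
\[
e(f)-e_\infty\geq\frac\eta\pi\,\mathcal E,\qquad \mathcal E=\int_{x_1}^T(f-1/W)^2\,v\,dx .
\]
Put $\ell=T-x_1\asymp\rho$ and $X(\theta)=x_1+\ell\sin^2(\theta/\sqrt\ell)$. Then $|X'(\theta)|\leq2|\theta|$, $|X''|\leq2$, and $X(\theta)-x_1\leq\theta^2$. The first positive solution of $X(\theta_0)=x_0$ has $\theta_0\asymp1$ and $X'(\theta_0)\asymp1$.

Choose a real Schwartz function $\psi$ whose Fourier transform vanishes on $[-1,1]$, with $\int\sgn(a)|a|^{1/3}\psi(a)\,da=1$. This is possible because the Fourier transform of $\sgn(a)|a|^{1/3}$ does not vanish away from the origin. For a large constant $B_0\geq1$, set
\[
B=\max(B_0,\,2J/\sqrt\ell),\qquad \psi_B(\theta)=B\psi(B(\theta-\theta_0)).
\]
The trigonometric polynomial $(f(X)-f_0)X'$ has frequencies at most $B$, so it is orthogonal to $\psi_B$. With $a=\theta-\theta_0$, \eqref{eq:fstar} gives, for all real $\theta$,
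\[
(1/W(X)-f_0)X'=-b_2\sgn(a)|a|^{1/3}+\mathcal O(|a|^{2/3}+|a|),\qquad b_2\asymp1 .
\]
If $B_0$ is large enough, it follows that
\begin{equation}\label{eq:test}
\Big|\int_\R\big(1/W(X)-f(X)\big)X'\psi_B\,d\theta\Big|\gtrsim B^{-1/3}.
\end{equation}

Split $\R$ into the intervals $I_n=\frac\pi2\sqrt\ell\,[n,n+1]$, each of which $X$ maps monotonically onto $[x_1,T]$. By Cauchy--Schwarz, the left side of \eqref{eq:test} is at most
\[
\mathcal E^{1/2}\sum_n\Big(\int_{I_n}\frac{\psi_B^2|X'|}{v(X)}\,d\theta\Big)^{1/2}.
\]
By \eqref{eq:vlow}, the range $|a|\leq\theta_0/2$ contributes $\mathcal O(B^{4/3})$ to the integral over $I_0$. Elsewhere on $I_n$,
\[
|\psi_B|\lesssim(1+|\theta|)^{-4}\lesssim(1+|n|)^{-2}(1+X-x_1)^{-1}.
\]
Changing variables to $x=X(\theta)$ and using \eqref{eq:vlow}, we see that this range contributes $\mathcal O((1+|n|)^{-4})$. Hence $B^{-1/3}\lesssim\mathcal E^{1/2}B^{2/3}$. We conclude that $\mathcal E\gtrsim B^{-2}\gtrsim\min(1,\rho/J^2)$, which is \eqref{eq:lower}.

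\section{Proof of Theorem~\ref{th:uniform}}\label{app:uniform}

Here constants may depend on $\rho$, $\tau$ and the bounds in the assumptions. We write $\langle\cdot\rangle$ for the average over $i=1,\ldots,K$.

\subsection{Representation of the SINRs}

Write $\wH/\sqrt K={\bf U}\bSig\bV^\He$, with $\bSig=\diag(\sigma_1,\ldots,\sigma_K)$. The columns ${\bf u}_i$ of ${\bf U}$ with $\sigma_i>0$ are orthonormal, and the others are set to zero. By unitary invariance, we may take $\bV$ Haar distributed, with $({\bf U},\bSig)$, $\bV$ and ${\bf E}\bV$ independent. Put
\[
\phi_i={\bf u}_i^\He\bPhi{\bf u}_i,\qquad \bar{\bf P}=\diag(\bar p_k),\qquad
\bPsi=\sqrt{1-\tau^2}\,\bSig+\tau({\bf E}\bV)^\He{\bf U}/\sqrt K .
\]
The matrix $\bPsi$ is independent of $\bV$. Every spectral precoder is a multiple of $\bG_0=K^{-1/2}{\bf U}\diag(\ba)\bV^\He\bar{\bf P}^{1/2}$, where $a_i=\sigma_if(\sigma_i^2)$ and $\|\ba\|^2=K$. Then
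\[
{\bf H}^\He\bG_0=\bB(\ba):=\bV\bPsi\diag(\ba)\bV^\He\bar{\bf P}^{1/2}.
\]
Let $\bB^\circ$ be $\bB$ with its diagonal set to zero. Let $b_k=|B_{kk}|$, and let $n_k$ be the norm of row $k$ of $\bB^\circ$. We have ${\rm SINR}_k=b_k^2/(n_k^2+\|\bG_0\|^2/\rho)$.

Standard Gaussian tail bounds and the Borel--Cantelli lemma show that, almost surely for large $K$, we have $\|\bSig\|_2,\|\bPsi\|_2\lesssim1$ and $\max_{k,i}|V_{ki}|^2\lesssim(\log K)/K$. They also show that, uniformly in $i$,
\[
(\bV^\He\bar{\bf P}\bV)_{ii}\to1,\qquad \Psi_{ii}-\sqrt{1-\tau^2}\,\sigma_i\to0,\qquad
\sum_j|\Psi_{ji}|^2-(1-\tau^2)\sigma_i^2-\tau^2\phi_i\to0 .
\]
In particular, $\|\bG_0\|^2\to1$ uniformly in $\ba$. The rate of UT $k$ is therefore a uniformly Lipschitz function of $(b_k,n_k)$, increasing in $b_k$ and decreasing in $n_k$.

For $\|\ba\|^2\leq K$, define
\[
\vartheta=\tfrac1K\tr(\bPsi\diag(\ba)),\qquad \iota=\tfrac1K\|\bPsi\diag(\ba)-\vartheta{\bf I}\|^2,\qquad
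\widehat\gamma(\ba)=\frac{|\langle\sigma_ia_i\rangle|^2}{\langle(\sigma_i^2+\eta\phi_i)|a_i|^2\rangle-|\langle\sigma_ia_i\rangle|^2+\xi}.
\]
The limits above give $|\vartheta|^2/(\iota+1/\rho)=\widehat\gamma(\ba)+o(1)$ uniformly. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\frac{\widehat\gamma(\ba)}{1+\widehat\gamma(\ba)}\leq\Big\langle\frac{\sigma_i^2}{\sigma_i^2+\xi+\eta\phi_i}\Big\rangle .
\end{equation}

\subsection{Concentration for all filters at once}

Let $\mathcal A=\{\ba:\|\ba\|^2\leq K,\ \max_i|a_i|\leq K^{1/4}\}$. We show that, almost surely,
\begin{equation}\label{eq:conc}
\sup_{\ba\in\mathcal A}\ \frac1K\sum_k\Big(\big|b_k-\sqrt{\bar p_k}\,|\vartheta|\big|+\big|n_k-\sqrt\iota\big|\Big)\to0 .
\end{equation}
We use the following bound \cite{Meckes}. An $L$-Lipschitz function of a $K\times K$ Haar unitary matrix, in the Frobenius metric, deviates from its mean by more than $\eps$ with probability at most $2\exp(-K\eps^2/(12L^2))$.

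Condition on a $\bPsi$ of bounded norm, and fix $\ba\in\mathcal A$. For the traceless matrix ${\bf A}_0=\bPsi\diag(\ba)-\vartheta{\bf I}$, the second moments under Haar measure are
\[
\E|(\bV{\bf A}_0\bV^\He)_{kk}|^2=\frac\iota{K+1},\qquad
\E|(\bV{\bf A}_0\bV^\He)_{kn}|^2=\frac{K\iota}{K^2-1}\quad(n\neq k).
\]
Thus $\E n_k^2=\iota+\mathcal O(1/K)$. The map $\bV\mapsto\bB(\ba)$ is $\mathcal O(K^{1/4})$-Lipschitz, so $n_k$ has variance $\mathcal O(K^{-1/2})$. The average in \eqref{eq:conc} therefore has mean $o(1)$, uniformly on $\mathcal A$.

This average is $\mathcal O(K^{-1/4})$-Lipschitz in $\bV$. It exceeds its mean by $\eps$ with probability at most $2\exp(-\eps^2K^{3/2}/C)$. It is also $\mathcal O(K^{-1/2})$-Lipschitz in $\ba$, and $\mathcal A$ has an $\eps\sqrt K$-net with at most $(3/\eps)^{2K}$ points. A union bound and the Borel--Cantelli lemma prove \eqref{eq:conc}. Hence, uniformly over $\ba\in\mathcal A$ with $\|\ba\|^2=K$,
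\begin{equation}\label{eq:rate}
R=\frac1K\sum_k\log_2(1+\bar p_k\widehat\gamma(\ba))+o(1).
\end{equation}

Now let $\ba$ be arbitrary with $\|\ba\|^2=K$. Put $T_j=(\log K)^j$ and $j_0=\lfloor\log K/(4\log\log K)\rfloor$. For some $1\leq j\leq j_0$, the entries with $T_{j-1}<|a_i|\leq T_j$ have total energy at most $K/j_0$. Write $\ba=\ba'+\ba''+\ba'''$, where the three parts contain the entries below, in, and above this range. Then $\ba'\in\mathcal A$ and $\|\bB(\ba'')\|^2=o(K)$.

The support $\mathcal S$ of $\ba'''$ has at most $K/T_j^2$ elements. By Cauchy--Schwarz,
\[
\sum_k|B_{kk}(\ba''')|^2\lesssim\|\bPsi\diag(\ba''')\|^2\max_k\sum_{i\in\mathcal S}|V_{ki}|^2\lesssim\frac{K\log K}{T_j^2}=o(K).
\]
So the average of $|b_k(\ba)-b_k(\ba')|$ tends to zero, and $\bB^\circ(\ba)$ differs from $\bB^\circ(\ba')+\bB(\ba''')$ by a matrix of squared norm $o(K)$. Let $\boldsymbol\Pi$ be the orthogonal projector onto the row space of $\bB(\ba''')$, whose rank is at most $K/T_j^2$. Right multiplication by ${\bf I}-\boldsymbol\Pi$ removes $\bB(\ba''')$ and does not increase any row norm. Moreover,
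\[
\|\bB^\circ(\ba')\boldsymbol\Pi\|^2\lesssim T_{j-1}^2\,K/T_j^2=o(K).
\]
Hence the average of $(n_k(\ba')-n_k(\ba))_+$ tends to zero. With \eqref{eq:conc}, we obtain, uniformly over all spectral precoders,
\begin{equation}\label{eq:rateupper}
R\leq\frac1K\sum_k\log_2(1+\bar p_k\widehat\gamma(\ba'))+o(1).
\end{equation}

\subsection{The eigenvector overlaps}

To pass to the limit in \eqref{eq:cs}, we need $\phi_i$ to be close to $\phi(\sigma_i^2)$ for most $i$, and not only after local averaging. Stronger statements are proved in \cite{LinPan,DLY} under regularity conditions on the spectrum, which we do not assume. We derive what we need from the two-resolvent formula \eqref{eq:two}; formulas of this type appear in \cite{BBP}.

Let $\bQ(z)=(\bS-z{\bf I})^{-1}$, and let $m_K,\omega_K$ correspond to $\nu_K$. By \cite{Hachem}, as restated in \cite[Theorem~1]{MKBD}, almost surely for all rational $z<0$,
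\begin{equation}\label{eq:one}
\langle(\sigma_i^2-z)^{-1}\rangle-m_K(z)\to0,\qquad 1+\tfrac1K\tr(\bPhi\bQ(z))-\omega_K(z)/z\to0 .
\end{equation}
Write $\bQ_j=\bQ(z_j)$, and let $\bQ_j^{(k)}$ be the resolvent with $\wh_k$ removed. Then $\bQ_j\wh_k=\bQ_j^{(k)}\wh_k/(1+\frac1K\wh_k^\He\bQ_j^{(k)}\wh_k)$. We insert this in $\tr(\bQ_1\bPhi\bQ_2\bS)=\frac1K\sum_k\wh_k^\He\bQ_1\bPhi\bQ_2\wh_k$. Each normalized Gaussian quadratic form concentrates around its trace, uniformly in $k$, and restoring $\wh_k$ changes a normalized trace by $\mathcal O(1/K)$. So, almost surely for all rational $z_1,z_2<0$,
\begin{equation}\label{eq:loo}
\Big\langle\frac{\sigma_i^2\phi_i}{(\sigma_i^2-z_1)(\sigma_i^2-z_2)}\Big\rangle-\frac{\frac1K\tr(\bPhi\bQ_1\bPhi\bQ_2)}{\prod_{j}\big(1+\frac1K\tr(\bPhi\bQ_j)\big)}\to0 .
\end{equation}

Fix an outcome for which all the almost sure statements hold. From any subsequence, extract a further one along which $\nu_K\to\nu$ and the empirical law of the pairs $(\sigma_i^2,\phi_i)$ converges to a law $\mathsf M$. It suffices to prove the theorem along it.

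If $\nu$ is concentrated at $0$, then $\langle\sigma_i^2\rangle\to0$ and $\gamma_\infty(\nu_K)\to0$. All rates then tend to zero by \eqref{eq:cs} and \eqref{eq:rateupper}. We may thus assume that $\nu$ is a profile.

By \eqref{eq:one} and Lemma~\ref{lem:basic}, the first marginal of $\mathsf M$ is $\mu$, and
\[
\Big\langle\frac{\sigma_i^2\phi_i}{\sigma_i^2-z}\Big\rangle=\tfrac1K\tr\bPhi+\tfrac zK\tr(\bPhi\bQ(z))\to\omega(z)-z+\int t\,d\nu .
\]
By Lemma~\ref{lem:biane} and \eqref{eq:density}, the second coordinate of $\mathsf M$ has conditional mean $\phi(x)$, given that the first equals $x>0$. From \eqref{eq:loo} and Vitali's theorem, we obtain, for all $z_1,z_2\notin[0,\infty)$,
\begin{equation}\label{eq:two}
\tfrac1K\tr(\bPhi\bQ_1\bPhi\bQ_2)\to\frac{\omega(z_1)\omega(z_2)}{z_1z_2}\Big(\frac{\omega(z_1)-\omega(z_2)}{z_1-z_2}-1\Big),
\end{equation}
where the quotient is a derivative if $z_1=z_2$.

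Take $z=x+iy$ with $x,y>0$. In an eigenbasis of $\bS$, all terms of $\tr(\bPhi\Im\bQ(z)\,\bPhi\Im\bQ(z))$ are nonnegative. We keep only the diagonal terms and apply \eqref{eq:two} with $z_1=z$ and $z_2\in\{z,\bar z\}$. This gives
\[
\int\frac{2y^3\,\varphi^2}{\pi|x'-z|^4}\,d\mathsf M(x',\varphi)\leq\frac{|\omega|^2(v-y)}{\pi|z|^2}-\frac y\pi\Re\Big[\frac{\omega^2}{z^2}(\omega'-1)\Big].
\]
The kernel on the left is an approximate identity as $y\downarrow0$. Also $y\omega'(z)\to0$, because $\omega$ is continuous up to the boundary. The right side therefore tends to $\phi(x)^2$ times the density of $\mu$.

Thus the conditional second moment is at most $\phi(x)^2$ for $\mu$-almost every $x>0$, and the conditional variance vanishes. For every continuous function $g$, we conclude that
\begin{equation}\label{eq:overlap}
\langle\sigma_i^2\,g(\sigma_i^2,\phi_i)\rangle\to\int x\,g(x,\phi(x))\,d\mu .
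\end{equation}

\subsection{End of the proof}

Write $\bar R_J(\nu)=\frac1K\sum_k\log_2(1+\bar p_k\gamma_J(\nu))$. By \eqref{eq:cs}, \eqref{eq:rateupper} and \eqref{eq:overlap},
\[
R_\infty^\star\leq\bar R_\infty(\nu)+o(1).
\]

Now fix a finite $J$. The form $\int x|f|^2d\mu$ is positive definite on polynomials, because $\mu$ has a nonzero density. The normalization $\|\ba\|^2=K$ therefore bounds the coefficients of $f$, and $\ba\in\mathcal A$ for large $K$. The quadratic forms in $\widehat\gamma(\ba)$ converge by \eqref{eq:overlap}. They are real, so complex coefficients do not increase the maximum. By \eqref{eq:rate}, $R_J^\star=\bar R_J(\nu)+o(1)$. The same argument identifies the limiting rate of RZF for fixed $\alpha$. Lemma~\ref{lem:basic} also gives $\bar R_J(\nu_K)=\bar R_J(\nu)+o(1)$.

Finally, \eqref{eq:upper} and the bound on $\gamma_\infty$ give $\bar R_\infty-\bar R_{J_0}\lesssim J_0^{-2}$, both for $\nu$ and for $\nu_K$. Since $R_J^\star$ and $\bar R_J$ are nondecreasing in $J$,
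\[
\limsup_K\ \sup_J|R_J^\star-\bar R_J(\nu_K)|\lesssim J_0^{-2}
\]
for every $J_0$. This proves the theorem.

\section{Proof of Theorem~\ref{th:rzf}}\label{app:rzf}

\subsection{The case of equality}

Note that $1/(1+\gamma_{\rm RZF})$ is the infimum of $e(\beta/(x+\alpha))$ over $\alpha,\beta>0$. By \eqref{eq:pyth}, $\gamma_{\rm RZF}\leq\gamma_\infty$. If $\tau=0$, or if the nonzero eigenvalues are all equal, then $\eta\phi$ is constant $\mu$-almost everywhere on $(0,\infty)$, by Lemma~\ref{lem:basic}. So $1/W$ is an RZF filter, and equality holds.

Conversely, suppose that $\tau>0$ and equality holds. By \eqref{eq:pyth}, some sequence $\beta_n/(x+\alpha_n)$ converges to $1/W$ $\mu$-almost everywhere on $(0,\infty)$. Hence $W$ is affine on an interval where $v>0$. There $\phi(x)=a_0+a_1x$, with $(a_0,a_1)\neq(0,0)$. On the corresponding arc of $\partial\Omega$,
\[
\bar\omega=\Sigma(\omega):=\frac{Z(\omega)(a_0+a_1Z(\omega))}\omega,\qquad Z(\bar\omega)=Z(\omega).
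\]
Both $Z$ and $\Sigma$ are rational, so $Z\circ\Sigma=Z$ identically. Degrees multiply under composition, so $\Sigma$ has degree one. But each distinct nonzero eigenvalue of $\bPhi$ is a pole of $Z$, and hence of $\Sigma$. There is therefore only one. The last claim of part 1 follows from $\gamma_J\to\gamma_\infty$.

\subsection{A gain at order two}

For small $a,b>0$, let $\nu$ have mass $a$ at $1$ and mass $c-a$ at $b/c$. As $c\to\infty$, the moments of $\nu$ tend to those of $\nu_0$, the point mass $a$ at $1$, except that the first moment is larger by $b$. By \eqref{eq:Z}, this shifts $Z$ by $b$.

By Lemma~\ref{lem:basic}, $\mu$ and $x\phi\,d\mu$ therefore converge, in moments and hence weakly, to the corresponding Marchenko--Pastur measures for $\nu_0$ shifted by $b$. The limit of $\mu$ has mass $1-a$ at $b$, and mass $a$ on the band $b+[(1-\sqrt a)^2,(1+\sqrt a)^2]$. The limit of $x\phi\,d\mu$ has mass $a$ and is carried by this band.

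Put $B=1+b$. Let $f$ be the affine function with $f(b)=1/b$ and $f(B)=B/(B^2+\eta)$. Letting first $c,\rho\to\infty$ and then $a\to0$, we obtain
\[
e_2\leq e(f)=a\Big(\frac\eta{B^2+\eta}+o(1)\Big).
\]

For an RZF filter, $g(x)=\beta x/(x+\alpha)$ is increasing. If $g(b+\frac12)\leq1-a^{1/4}$, its error is at least $a^{1/2}\mu([0,b+\frac12])$, which is much larger than $a$ in this limit. Otherwise its error is at least
\[
\eta(1-a^{1/4})^2\int_{x>b+1/2}x^{-2}\,x\phi\,d\mu=a\Big(\frac\eta{B^2}+o(1)\Big).
\]
Neither bound depends on $\alpha$ or $\beta$. Hence
\[
\frac{1+\gamma_2}{1+\gamma_{\rm RZF}}\geq1+\frac\eta{B^2}-o(1).
\]
Since $1+\eta=1/(1-\tau^2)$, choosing $b$ small proves part 2.

\end{document}
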